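\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{protocol}[theorem]{Protocol}

\renewcommand\epsilon{\varepsilon}
\newcommand\FF{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\EE{\mathbb{E}}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Var}{Var}

\title{Almost Polynomial Length with Sublogarithmic Locality:\\
Locally Decodable Codes and Application to\\ Robust Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Codes that are decoded by restricting polynomials to lines or curves give private information retrieval (PIR) protocols in which each server reads a single symbol. For messages of $k$ bits, however, their length explodes once the number of queries drops below $\log k$. The recent three-query codes of Ball, Podolskii and Prior have length $\exp((\log k)^{O(\log\log k)})$, and these authors ask whether more queries can help.

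For every $q$ between $C(\log\log k)^3$ and $\log k$, we construct binary linear locally decodable codes with $q$ queries and length $\exp(O((\log k)^2(\log\log k)^4/q))$. Thus $(\log k)^{1-\epsilon}$ queries suffice for length $\exp((\log k)^{1+\epsilon+o(1)})$, and $\log k/\log\log k$ queries suffice for length $k^{(\log\log k)^{O(1)}}$. The main tool is a degree reduction step in which unique decoding of a Reed-Solomon code cancels the leading error terms.

We also obtain PIR protocols with a sublogarithmic number of servers and almost polynomial storage, in which each server reads one bit. They resist any fixed number of colluding, byzantine and unresponsive servers.
\end{abstract}

\section{Introduction}

\subsection{Locally decodable codes}

Locally decodable codes were introduced by Katz and Trevisan~\cite{KT00}. They let one recover any bit of a message from a few positions of a corrupted codeword. Logarithms are in base $2$ throughout.

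\begin{definition}[locally decodable code]
A linear map $\mathcal C:\FF_2^k\to\FF_2^n$ is \emph{$(q,\delta,\epsilon)$-locally decodable} if there is a randomised algorithm with the following property. Given an index $x$, and access to any word at Hamming distance at most $\delta n$ from a codeword $\mathcal C(D)$, it reads at most $q$ positions and outputs $D_x$ with probability at least $1-\epsilon$.
\end{definition}

The central question is how small $n$ can be for given $k$ and $q$. A code whose queries are uniformly distributed is also a PIR protocol in which every server reads one stored symbol. The question is therefore also how much storage such a protocol needs for a given number of servers.

Above $\log k$ queries, polynomial evaluation gives short codes. Reed-Muller codes have polynomial length with $(\log k)^{1+\epsilon}$ queries~\cite{Yek12}. With many more queries, multiplicity codes~\cite{KSY14}, lifted codes~\cite{GKS13} and the codes of~\cite{KMRS17} reach a rate close to $1$. Lavauzelle and Nardi~\cite{LN19} lifted Reed-Solomon codes along curves of degree $t$. They obtained robust PIR protocols with about $\sqrt k$ servers, which resist $t$ colluding servers and have storage rate tending to $1$.

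Below $\log k$ queries, interpolation along curves degrades quickly. A Reed-Muller code decoded with $q\le\frac12\log k$ queries has degree less than $q$. It thus needs $\Omega(qk^{1/q})$ variables, and its length is $\exp(\Omega(qk^{1/q}))$. Matching vector codes~\cite{Yek08,Efr12,DGY11} do better for small $q$; see~\cite{GKS25,GR26} for the latest results on the associated protocols. Very recently, Ball, Podolskii and Prior~\cite{BPP26} constructed three-query codes of length $\exp((\log k)^{O(\log\log k)})$, and asked whether more queries or servers improve their bounds. To our knowledge, no published construction with $(\log k)^{1-\epsilon}$ queries has length $\exp((\log k)^{O(1)})$, let alone a length close to polynomial.

\subsection{Technical overview and organisation}

Our main result shows that there is no explosion at $q=\log k$. Up to factors $\log\log k$, the logarithm of the length need only grow in proportion to $1/q$.

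\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all large enough $k$ and all integers $q$ with $C(\log\log k)^3\le q\le\log k$, there is a binary linear $(q,\frac1{10},\frac13)$-locally decodable code of dimension $k$ and length
\[
 n\le\exp\left(\frac{C(\log k)^2(\log\log k)^4}{q}\right).
\]
\end{theorem}

The codes come from PIR protocols, which can be made to meet the privacy and robustness requirements of~\cite{LN19}.

\begin{theorem}[informal]
Fix $t\ge1$ and $\epsilon\in(0,1)$. There is a PIR protocol for $k$ bits with $(\log k)^{1-\epsilon+o(1)}$ servers, which is private against $t$ colluding servers and robust against any fixed number of faulty ones. Each server stores $\exp((\log k)^{1+(2^t-1)\epsilon+o(1)})$ bits and reads one of them.
\end{theorem}

The starting point is an idea of~\cite{BPP26}. View the message as a function $D$ on $\FF_2^m$, with $m\approx\log k$, and write the index as $x=u+\alpha$ with $u$ uniform. A server that receives $u$ and masked products of the bits of $u$ and $\alpha$ learns nothing about $x$. Yet it can compute a value whose difference with $D(u+\alpha)$ has lower degree in $u$. In~\cite{BPP26} there is one product for every pair of bits, so a single stage already costs $m^2$ symbols. Moreover, the masks of each stage are hidden bits for the next one, so that the costs multiply.

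We make two changes. First, we multiply the bits of $u$ by symbols of a Reed-Solomon encoding of $\alpha$, arranged along a binary tree. A stage that starts from degree $s$ then costs about $m^2/s$ bits instead of $m^2$. Unique decoding of this code takes the place of the flat extensions and the correlation lemma of~\cite{BPP26}. This step is the main technical contribution, and it is proved in Section~\ref{sec:step}.

Second, each stage has its own server, which is told the earlier masks in the clear. Only $\alpha$ remains hidden, and the costs add up. Once the degree has dropped to $s$, we finish by interpolation with $s+1$ further servers. This protocol is given in Section~\ref{sec:pir}. Section~\ref{sec:collusion} treats colluding and faulty servers, and Section~\ref{sec:codes} proves Theorem~\ref{thm:main}.

The result falls short of the ideal in three ways. The length is superpolynomial, so the storage rate is far below that of~\cite{LN19}. We improve nothing for a constant number of queries. Finally, our bound for $t$ colluding servers is of interest only when $t$ is small.

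\section{Lowering the degree with masked products}\label{sec:step}

From now on $m\ge2$ is a power of $2$ and $\sigma=1+\log m$, so that $2^\sigma=2m$. We write $[m]=\{1,\dots,m\}$ and $u^S=\prod_{i\in S}u_i$. The symbol $\mathbf 1_{a=c}$ is $1$ if $a=c$ and $0$ otherwise.

Every function $\FF_2^I\to\FF_2$ is a unique linear combination of the monomials $u^S$ with $S\subseteq I$, and its \emph{degree} is the largest $|S|$ that occurs. The coefficient of $u^I$ is the sum of all values of the function. For every field $\FF$ of characteristic $2$, we fix an $\FF_2$-linear map $\pi:\FF\to\FF_2$ with $\pi(1)=1$.

The following small case shows how error correction lowers the degree.

\begin{example}
Let $\gamma$ be a hidden bit, and let $v_i=u_i\gamma+\beta_i$ for $i=1,2,3$. The majority function $y_1y_2+y_1y_3+y_2y_3$ decodes the repetition code of length $3$. Its homogenisation satisfies
\[
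 v_1v_2u_3+v_1u_2v_3+u_1v_2v_3
 =\gamma u_1u_2u_3+\beta_1\beta_2u_3+\beta_1\beta_3u_2+\beta_2\beta_3u_1 .
\]
Thus from $u$ and $v$ one computes $\gamma u_1u_2u_3$, up to an error of degree $1$ in $u$. The terms of degree $2$ cancel because majority corrects one error.
\end{example}

\subsection{Restricting to a line}

We need a variable to carry much more than one hidden bit. The next lemma shows that a group of $\sigma$ variables can carry a symbol of up to $m$ bits. It is a form of the classical restriction of a polynomial to a line~\cite{BF90}.

\begin{lemma}\label{lem:line}
Let $I$ be a set of size $\sigma$, and let $1\le L\le m$. There are functions $P_a:\FF_2^I\times(\FF_2^L)^I\to\FF_2$, indexed by $a\in\FF_2^L$, such that:
\begin{enumerate}
\item[(i)] $\sum_aP_a(u,v)=u^I$ for all $u$ and $v$;
\item[(ii)] for all $a,c\in\FF_2^L$ and $\beta\in(\FF_2^L)^I$, the function
\[
 u\mapsto P_a\big(u,(u_ic+\beta_i)_{i\in I}\big)+\mathbf 1_{a=c}\,u^I
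\]
has degree at most $\sigma-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\KK$ be the field with $2m$ elements, and let $(\omega_i)_{i\in I}$ be a basis of $\KK$ over $\FF_2$. Put $z=\sum_i\omega_iu_i\in\KK$ and $y=\sum_i\omega_iv_i\in\KK^L$. For $a\ne0$, define
\[
 P_a(u,v)=\pi\Big(z^{2m-1-L}\prod_{l=1}^L\big(y_l+(a_l+1)z\big)\Big).
\]
Define $P_0=u^I+\sum_{a\ne0}P_a$, so that (i) holds.

Now let $v_i=u_ic+\beta_i$. Then $y=zc+\mu$, where $\mu=\sum_i\omega_i\beta_i$ does not depend on $u$. For $a\neq0$, the argument of $\pi$ is therefore a polynomial in $z$ of degree at most $2m-1$. Its coefficient of $z^{2m-1}$ is $\prod_l(c_l+a_l+1)=\mathbf 1_{a=c}$.

As $u$ runs over $\FF_2^I$, the element $z$ runs over $\KK$. The sum $\sum_{z\in\KK}z^j$ is $0$ for $0\le j<2m-1$, and is $1$ for $j=2m-1$. Hence the values of $P_a$ add up to $\mathbf 1_{a=c}$, which is thus its coefficient of $u^I$. For $P_0$, that coefficient is $1+\sum_{a\ne0}\mathbf 1_{a=c}=\mathbf 1_{c=0}$. This proves (ii).
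\end{proof}

\subsection{Grouping the variables}

All variables in a group must be multiplied by the same symbol, and different groups need different symbols. The products are formed before we know which monomial they will be used for. A binary tree meets these requirements at small cost.

A \emph{dyadic interval} is a set $\{j2^h+1,\dots,(j+1)2^h\}\subseteq[m]$ with integers $j,h\ge0$. There are $2m-1$ of them, and they form a binary tree under inclusion. Each $i\in[m]$ lies in exactly $\sigma$ of them.

\begin{lemma}\label{lem:groups}
Let $S\subseteq[m]$ and $g=\lfloor|S|/\sigma\rfloor$. There are pairwise disjoint sets $I_1,\dots,I_g\subseteq S$ of size $\sigma$, and pairwise distinct dyadic intervals $B_1,\dots,B_g$, such that $I_j\subseteq B_j$ for all $j$.
\end{lemma}

\begin{proof}
We go through the tree from the leaves to the root. Each interval $B$ passes at most $\sigma-1$ unused elements of $S\cap B$ to its parent. A leaf passes at most one element, and $1\le\sigma-1$. Any other interval receives at most $2\sigma-2$ elements. If it receives fewer than $\sigma$, it passes them all. Otherwise it forms one group from $\sigma$ of them, and passes the rest.

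Every interval forms at most one group, and fewer than $\sigma$ elements are unused after the root. So exactly $g$ groups are formed.
\end{proof}

\subsection{The reduction step}

Let $s$ be an integer with $4\sigma\le s\le m$, and set
\[
 d=\Big\lfloor\frac{s}{4\sigma}\Big\rfloor\ge1,\qquad L=\Big\lceil\frac md\Big\rceil .
\]
Then $4\sigma\le L\le m$. We identify $\FF_2^L$ with the field $\FF_{2^L}$. Since $2^L\ge2m$, we can choose distinct elements $\xi_B\in\FF_{2^L}$, one for each dyadic interval $B$. Since $dL\ge m$, cutting $\alpha\in\FF_2^m$ into blocks gives an injective map $\alpha\mapsto p_\alpha$ into the polynomials of degree less than $d$ over $\FF_{2^L}$.

\begin{definition}[product vector]
For $u,\alpha\in\FF_2^m$, let
\[
 \psi_s(u,\alpha)=\big(u_i\,p_\alpha(\xi_B)\big)_{B\text{ dyadic},\ i\in B}.
\]
We view it as a binary vector of length $M_s=m\sigma L$.
\end{definition}

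We have $d\ge s/(8\sigma)$ and $L\le2m/d$. Therefore
\begin{equation}\label{eq:size}
 M_s\le\frac{16\,m^2\sigma^2}{s}.
\end{equation}

\begin{proposition}\label{prop:step}
Let $H:\FF_2^m\times\FF_2^m\to\FF_2$ be such that $u\mapsto H(u,\alpha)$ has degree at most $s$ for every $\alpha$. There is a function $A:\FF_2^m\times\FF_2^{M_s}\to\FF_2$, depending linearly on $H$, such that for all $\alpha\in\FF_2^m$ and $\beta\in\FF_2^{M_s}$ the function
\[
 u\mapsto H(u,\alpha)+A\big(u,\psi_s(u,\alpha)+\beta\big)
\]
has degree at most $s-d-1$.
\end{proposition}

\begin{proof}
Write $H(u,\alpha)=\sum_{|S|\le s}u^Sg_S(\alpha)$. The terms with $|S|<s-d$ already have the required degree. We construct a function $A_S$ for each $S$ with $s-d\le|S|\le s$, and we let $A$ be their sum.

Fix such a set $S$. We have $|S|\ge4d\sigma-d\ge3d\sigma$. So Lemma~\ref{lem:groups} gives disjoint groups $I_1,\dots,I_{3d}\subseteq S$, contained in distinct intervals $B_1,\dots,B_{3d}$. Let $P^{(j)}_a$ be the functions of Lemma~\ref{lem:line} for the set $I_j$.

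For $\mathbf a=(a_1,\dots,a_{3d})\in(\FF_2^L)^{3d}$, there is at most one $\alpha$ such that $p_\alpha(\xi_{B_j})\ne a_j$ for at most $d$ indices $j$. Indeed, two such polynomials agree at $d$ distinct points and have degree less than $d$. Let $\Dec(\mathbf a)$ be this $\alpha$ if it exists, and $0$ otherwise. Define
\begin{equation}\label{eq:AS}
 A_S(u,v)=u^{S\setminus(I_1\cup\dots\cup I_{3d})}\sum_{\mathbf a}g_S(\Dec(\mathbf a))\prod_{j=1}^{3d}P^{(j)}_{a_j}\big(u_{I_j},(v_{B_j,i})_{i\in I_j}\big).
\end{equation}
The groups, the intervals and $\Dec$ do not depend on $H$. Hence $A_S$ is linear in $H$.

Now fix $\alpha$ and $\beta$, substitute $v=\psi_s(u,\alpha)+\beta$, and put $c_j=p_\alpha(\xi_{B_j})$. By Lemma~\ref{lem:line}(ii), the function $P^{(j)}_a$ becomes
\[
 \mathbf 1_{a=c_j}\,u^{I_j}+R_{j,a}(u),\qquad\deg R_{j,a}\le\sigma-1 .
\]
By Lemma~\ref{lem:line}(i), we have $\sum_aR_{j,a}=0$ for every $j$. Expand the product in~\eqref{eq:AS}, and let $E$ be the set of indices $j$ at which the term $R_{j,a_j}$ is chosen. This gives
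\[
 A_S=\sum_{E\subseteq[3d]}u^{S\setminus\bigcup_{j\in E}I_j}
 \sum_{\substack{\mathbf a\,:\ a_j=c_j\\ \text{for all }j\notin E}}g_S(\Dec(\mathbf a))\prod_{j\in E}R_{j,a_j}(u).
\]
We distinguish three cases.
\begin{itemize}
\item[--] If $E=\varnothing$, the term is $u^Sg_S(\alpha)$.
\item[--] If $1\le|E|\le d$, then $\Dec(\mathbf a)=\alpha$ for every $\mathbf a$ in the inner sum. That sum is then $g_S(\alpha)\prod_{j\in E}\sum_aR_{j,a}=0$.
\item[--] If $|E|\ge d+1$, the term has degree at most $|S|-\sigma|E|+(\sigma-1)|E|\le s-d-1$.
\end{itemize}
So $u^Sg_S(\alpha)+A_S$ has degree at most $s-d-1$. Summing over $S$ concludes the proof.
\end{proof}

\section{Application to private information retrieval}\label{sec:pir}

PIR was introduced by Chor, Goldreich, Kushilevitz and Sudan~\cite{CGKS95}. They obtained communication $O(\log^2k\log\log k)$ with a logarithmic number of servers. Later work lowered the communication for a constant number of servers~\cite{BIKR02,Yek08,Efr12,DG16,BPP26}. Beimel, Ishai and Malkin~\cite{BIM04} proposed to reduce the work of the servers by storing precomputed answers. The protocols of~\cite{LN19} reach the limit of this approach, since each server reads a single symbol. We keep that requirement.

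\subsection{Definitions}

\begin{definition}[table protocol]
A \emph{table protocol} with $\ell$ servers and query length $K$, for databases $D:\FF_2^m\to\FF_2$, has the following form. Each server stores a table of at most $2^K$ bits, which depends linearly on $D$. To retrieve $D(x)$, the user draws $\ell$ positions from a distribution that depends only on $x$, and sends one to each server. Each server returns the bit at that position. From the answers, the user always recovers $D(x)$.

The protocol is \emph{$t$-private} if the joint distribution of the queries to any $t$ servers does not depend on $x$. It is \emph{robust against $b$ byzantine and $b'$ unresponsive servers} if the user still recovers $D(x)$ when up to $b$ answers are wrong and up to $b'$ are missing.
\end{definition}

A table protocol is computationally optimal for the servers in the sense of~\cite{LN19}. Its communication is at most $\ell(K+1)$ bits.

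\subsection{The PIR protocol}

Fix an integer $s$ with $4\sigma\le s\le m$. Put $s_1=m$, and as long as $s_j>s$, put
\[
 s_{j+1}=s_j-\lfloor s_j/(4\sigma)\rfloor-1 .
\]
Let $J\ge0$ be the first index with $s_{J+1}\le s$, and let $M=M_{s_1}+\dots+M_{s_J}$.

\begin{lemma}\label{lem:count}
We have $J+1\le4\sigma^2$ and $M\le64\,m^2\sigma^3/s$.
\end{lemma}

\begin{proof}
We may assume $J\ge1$. Let $\kappa=1-1/(4\sigma)$, so that $s_{j+1}<\kappa s_j$. From $1\le s_J\le\kappa^{J-1}m$ we get $J-1\le4\sigma\ln m\le4\sigma(\sigma-1)$, which gives the first bound. Next, $1/s_j\le\kappa^{J-j}/s$ for $j\le J$. Hence $\sum_{j\le J}1/s_j\le4\sigma/s$, and the second bound follows from~\eqref{eq:size}.
\end{proof}

Given a database $D$, let $H_1(u,\alpha)=D(u+\alpha)$, which has degree at most $s_1$ in $u$. Given \emph{masks} $\beta_j\in\FF_2^{M_{s_j}}$, we define $A_j$ and $H_{j+1}$ for $j=1,\dots,J$ in turn. The function $A_j$ is the one that Proposition~\ref{prop:step} provides for $H_j$ and the degree $s_j$, and
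\[
 H_{j+1}(u,\alpha)=H_j(u,\alpha)+A_j\big(u,\psi_{s_j}(u,\alpha)+\beta_j\big).
\]
Then $H_{j+1}$ has degree at most $s_{j+1}$ in $u$. The functions $H_j$ and $A_j$ depend linearly on $D$. Among the masks, they depend only on $\beta_1,\dots,\beta_{j-1}$. Adding up the definitions, we get
\begin{equation}\label{eq:telescope}
 D(u+\alpha)=\sum_{j=1}^JA_j\big(u,\psi_{s_j}(u,\alpha)+\beta_j\big)+H_{J+1}(u,\alpha).
\end{equation}

The last term has degree at most $s$ in $u$, and we retrieve it along a random curve, as in~\cite{CGKS95,LN19}. The degree $t$ of this curve is a parameter, which will be needed in Section~\ref{sec:collusion}.

\begin{protocol}\label{prot}
Let $t\ge1$, and let $\FF$ be the smallest field of characteristic $2$ with at least $ts+2$ elements. Choose distinct nonzero $\theta_0,\dots,\theta_{ts}\in\FF$. Let $\lambda_0,\dots,\lambda_{ts}\in\FF$ be such that $f(0)=\sum_i\lambda_if(\theta_i)$ for every polynomial $f$ of degree at most $ts$. There are $J$ \emph{reducing} servers and $ts+1$ \emph{interpolating} servers.

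\textbf{Initialisation.} Reducing server $j$ stores $A_j(u,v)$ at position $(u,\beta_1,\dots,\beta_{j-1},v)$. Interpolating server $i$ stores $\pi(\lambda_i\widetilde H(y))$ at position $(\alpha,\beta_1,\dots,\beta_J,y)$, where $y\in\FF^m$ and $\widetilde H$ is the multilinear polynomial of the function $H_{J+1}(\cdot,\alpha)$.

\textbf{Queries.} The user draws $u\in\FF_2^m$, the masks $\beta_1,\dots,\beta_J$, and $r_1,\dots,r_t\in\FF^m$, all uniformly and independently. Let $\alpha=x+u$ and $\phi(T)=u+r_1T+\dots+r_tT^t$.
\begin{itemize}
\item[--] Reducing server $j$ receives $\big(u,\beta_1,\dots,\beta_{j-1},\psi_{s_j}(u,\alpha)+\beta_j\big)$.
\item[--] Interpolating server $i$ receives $\big(\alpha,\beta_1,\dots,\beta_J,\phi(\theta_i)\big)$.
\end{itemize}

\textbf{Answers.} Each server returns the bit at the position it received.

\textbf{Recovery.} The user outputs the sum of all answers.
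\end{protocol}

\begin{proposition}\label{prop:protocol}
Protocol~\ref{prot} always outputs $D(x)$. For every $x$, each single query is uniformly distributed in its table. The joint distribution of the queries to any $t$ interpolating servers does not depend on $x$.
\end{proposition}

\begin{proof}
The polynomial $\widetilde H(\phi(T))$ has degree at most $ts$. So the answers of the interpolating servers add up to $\pi(\widetilde H(u))=H_{J+1}(u,\alpha)$, and correctness follows from~\eqref{eq:telescope}.

The query to reducing server $j$ is uniform, because $u,\beta_1,\dots,\beta_j$ are uniform and independent. Next, $(\alpha,\beta_1,\dots,\beta_J)$ is uniform. Conditionally on it, any $t$ of the points $\phi(\theta_i)$ are uniform and independent, because the $\theta_i$ are distinct and nonzero. This proves both remaining claims.
\end{proof}

\begin{theorem}\label{thm:pir}
Let $4\sigma\le s\le m$. There is a $1$-private table protocol for databases of $2^m$ bits with
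\[
 \ell\le s+4\sigma^2\qquad\text{and}\qquad K\le\frac{66\,m^2\sigma^3}{s}.
\]
Each query is uniform in $\FF_2^K$, and $D(x)$ is the sum of the answers.
\end{theorem}

\begin{proof}
Take $t=1$ in Protocol~\ref{prot}. By Lemma~\ref{lem:count}, there are $J+s+1\le s+4\sigma^2$ servers. Since $s+2\le2m$, we have $|\FF|\le2^\sigma$. So every query has at most $m+M+m\sigma\le66m^2\sigma^3/s$ bits. We bring all queries to the same length by appending random bits, on which the tables do not depend.
\end{proof}

\begin{remark}
For $\sigma^2\le s\le m$, the total communication is $O(m^2\sigma^3)$, whatever the value of $s$. The user runs in time $m^{O(1)}$. Each stored bit can be computed in time $2^{O(m)}$, which is polynomial in the size of the database. Indeed, for given masks each $H_j$ has $2^{2m}$ values, and the sum in~\eqref{eq:AS} has at most $2^{6m}$ terms.
\end{remark}

\section{Towards collusions: the nesting process}\label{sec:collusion}

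Protocol~\ref{prot} is not $2$-private, since a reducing server knows $u$ and an interpolating server knows $\alpha$. Barkol, Ishai and Weinreb~\cite{BIW10} obtain $t$-privacy by composing a protocol with itself, which raises the number of servers to the power $t$. For us this could mean more than $\log k$ servers. We therefore apply composition only to the reducing servers, of which there are few.

\begin{theorem}\label{thm:collusion}
Fix $t\ge1$, and let $m$ be a large enough power of $2$. Let $\sigma^2\le s\le m$ and $b,b'\ge0$. There is a table protocol for databases of $2^m$ bits which is $t$-private and robust against $b$ byzantine and $b'$ unresponsive servers, with
\[
 \ell=O_t\big((2b+b'+1)\,s\,\sigma^{2t-2}\big)
 \qquad\text{and}\qquad
 K=O_t\Big(s\,(m/s)^{2^t}\sigma^{3(2^t-1)}\Big).
\]
\end{theorem}

\begin{proof}
Assume first that $b=b'=0$. Put $m_0=m$ and $\sigma_i=1+\log m_i$, and let $m_{i+1}$ be the least power of $2$ that is at least $65m_i^2\sigma_i^3/s$. For large $m$ we have $m_i\le m_{i+1}\le m_i^3$. Hence $\sigma_i\le3^i\sigma$, and $4\sigma_i\le s\le m_i$ for all $i\le t$.

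By downward induction on $i$, we define a $(t-i)$-private protocol $\Pi_i$ for databases of $2^{m_i}$ bits. In $\Pi_t$, a single server stores the database and receives the index.

For $i<t$, start from Protocol~\ref{prot} with parameters $m_i$ and $s$, and with curves of degree $t-i$. By Lemma~\ref{lem:count}, the queries to its reducing servers have at most $m_{i+1}$ bits. Replace each reducing server by a separate \emph{committee}, which runs $\Pi_{i+1}$ on the table of that server, padded with zeros. The user retrieves the required bit from each committee with fresh randomness. The resulting protocol $\Pi_i$ is correct and linear.

To prove privacy, consider a coalition of at most $t-i$ servers of $\Pi_i$. There are two cases.
\begin{itemize}
\item[--] The coalition lies inside one committee. Its view is then a randomised function of the query to one reducing server, and this query is uniform.
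\item[--] Otherwise, it has at most $t-i-1$ members in each committee. Condition on the randomness of Protocol~\ref{prot}. By induction, the views in the committees are independent, with distributions that depend neither on this randomness nor on $x$. The other members are at most $t-i$ interpolating servers, to which Proposition~\ref{prop:protocol} applies.
\end{itemize}
In both cases, the view of the coalition has a distribution that does not depend on $x$.

The number $\ell_i$ of servers of $\Pi_i$ satisfies $\ell_t=1$ and $\ell_i\le ts+1+4\sigma_i^2\ell_{i+1}$. As $s\ge\sigma^2$, this gives $\ell_0=O_t(s\sigma^{2t-2})$. The interpolating servers introduced at level $i$ have query length $O_t(m_{i+1})$, so $K=O_t(m_t)$. The bound on $K$ now follows by iterating
\[
 m_{i+1}/s\le130\,\sigma_i^3\,(m_i/s)^2 .
\]

For general $b$ and $b'$, run $2b+b'+1$ independent copies of $\Pi_0$ on disjoint sets of servers. A coalition of size $t$ has at most $t$ members in each copy, so privacy is preserved. The user discards the copies in which an answer is missing. At least $2b+1$ copies remain, and at most $b$ of them give a wrong bit, so the majority is $D(x)$.
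\end{proof}

Taking $s=\lceil m^{1-\epsilon}\rceil$ gives the informal theorem of the introduction.

\section{Analysis of the resulting codes}\label{sec:codes}

\subsection{From uniform queries to a constant fraction of errors}

Concatenating the tables of Theorem~\ref{thm:pir} gives a code that tolerates a fraction of errors of order $1/\ell$. We raise this to a constant by a sampling argument in the spirit of~\cite{AEL95,BET10,KMRS17}. The version below loses only a factor $\log\ell$ in the number of queries.

\begin{lemma}\label{lem:amplify}
Consider a table protocol with $\ell\ge2$ servers, in which each query is uniform in $\FF_2^K$. Then there is a binary linear code for the same databases, of length $2^{O(K+\ell)}$, which is $(O(\ell\log\ell),\frac1{10},\frac13)$-locally decodable.
\end{lemma}

\begin{proof}
By adding zero tables and unused query bits, we may assume that $\ell$ is a power of $2$ and that $K\ge6$. Concatenate the tables into one function $w:Y\to\FF_2$, where $Y$ is a field with $\ell2^K$ elements. Choose $\Theta\subseteq Y$ of size $64\ell$. The codeword is
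\[
 w'(y_0,y_1,h)=\sum_{\theta\in\Theta}h_\theta\,w(y_0+\theta y_1),\qquad (y_0,y_1,h)\in Y\times Y\times\FF_2^\Theta .
\]
It is linear in the database and has the required length.

Suppose that at most a tenth of its positions are corrupted. Let $\eta(y_0,y_1)$ be the fraction of corrupted positions of the form $(y_0,y_1,\cdot)$. Its mean $\bar\eta$ is at most $1/10$.

A \emph{trial} for $y\in Y$ draws $\theta$, $y_1$ and $h$ uniformly, and sets $y_0=y+\theta y_1$. It adds the bits at positions $(y_0,y_1,h)$ and $(y_0,y_1,h+e_\theta)$, where $e_\theta$ is the unit vector at $\theta$. The result is $w(y)$ if neither position is corrupted. So the trial errs with probability at most $2\rho(y)$, where
\[
 \rho=\EE_\theta\,\rho_\theta,\qquad\rho_\theta(y)=\EE_{y_1}\,\eta(y+\theta y_1,y_1).
\]

The function $(y_0,y_1)\mapsto\rho_\theta(y_0+\theta y_1)-\bar\eta$ is the orthogonal projection of $\eta$ onto the space of real functions of $y_0+\theta y_1$ with mean zero. These spaces are pairwise orthogonal, because the random variables $y_0+\theta y_1$ are pairwise independent. By Bessel's inequality,
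\[
 \sum_{\theta\in\Theta}\Var(\rho_\theta)\le\EE\,\eta^2\le\frac1{10}.
\]
By convexity, $\Var(\rho)\le1/(640\ell)$. Call $y$ \emph{bad} if $\rho(y)>1/5$. By Chebyshev's inequality, the fraction of bad points in $Y$ is at most $10/(64\ell)$.

The decoder draws the $\ell$ queries of the protocol. It answers each of them by the majority of $O(\log\ell)$ independent trials, and then recovers the bit as the user would. Each query is uniform in its own part of $Y$, and the $\ell$ parts have equal size. So the expected number of bad queries is at most $10/64<1/6$. At a point that is not bad, a trial errs with probability at most $2/5$, and we can make the majority err with probability at most $1/(6\ell)$. The total probability of error is at most $1/3$.
\end{proof}

\subsection{On the length of the codes when $k\to\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be the least power of $2$ with $m\ge\log k$, and pad the message with zeros to $2^m$ bits. Then $m<2\log k$ and $\sigma=\Theta(\log\log k)$. Let $C_0\ge1$ be such that the decoder of Lemma~\ref{lem:amplify} makes at most $C_0\ell\log\ell$ queries, and set
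\[
 s=\Big\lfloor\frac{q}{10\,C_0\,\sigma}\Big\rfloor .
\]
If $C$ and $k$ are large enough, then $4\sigma\le\sigma^2\le s\le m$.

Theorem~\ref{thm:pir} gives a protocol with $\ell\le5s$ servers, so that $\log\ell\le2\sigma$. Lemma~\ref{lem:amplify} turns it into a code with at most $10C_0s\sigma\le q$ queries. The logarithm of its length is
\[
 O(K+\ell)=O\Big(\frac{m^2\sigma^3}{s}\Big)=O\Big(\frac{(\log k)^2(\log\log k)^4}{q}\Big).\qedhere
\]
\end{proof}

\begin{example}
The table below gives $\log n$ for three numbers of queries, where $\epsilon\in(0,1)$ is fixed. In all three cases, the bound of~\cite{BPP26} is $\log n=(\log k)^{O(\log\log k)}$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 q&\text{Reed-Muller codes}&\text{Theorem~\ref{thm:main}}\\
 \hline
 \log k/\log\log k&\Omega\big((\log k)^2/\log\log k\big)&O\big(\log k\,(\log\log k)^5\big)\\
 (\log k)^{1-\epsilon}&\Omega\big(2^{(\log k)^\epsilon}\big)&(\log k)^{1+\epsilon+o(1)}\\
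 C(\log\log k)^3&k^{\Omega(1/(\log\log k)^3)}&O\big((\log k)^2\log\log k\big)
\end{array}
\]
\end{example}

The length is governed by the last reduction steps. There, any $s$ of the $m$ variables must carry all $m$ bits of $\alpha$, which accounts for the factor $m/s$ in~\eqref{eq:size}. We do not know whether this factor can be avoided, nor whether polynomial length is possible with $O(\log k)$ queries.

\end{document}
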